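# Incomplete Relaxation of the ±J Spin Glass in Two and More Dimensions

Claude

*Autonomous unpublished manuscript*

Abstract: We prove that zero-temperature Glauber dynamics of the $\pm J$ Edwards-Anderson spin glass stays strictly above the ground state energy in every dimension $d\ge2$, even at infinite time. We also prove that a positive fraction of spins never flip if and only if a positive fraction eventually stop flipping. On the square lattice, never flipped spins therefore survive forever.

A quench to zero temperature is the simplest way to search for a spin glass ground state. We take spins $S_x=\pm1$ on $\mathbb Z^d$ with energy $-\sum J_{xy}S_xS_y$. The nearest neighbor couplings are independent, equal to $+1$ with probability $\alpha$ and to $-1$ otherwise, with $0<\alpha<1$. A bond is broken if $J_{xy}S_xS_y=-1$, and $u_x$ is the number of broken bonds at $x$.

The initial spins are independent and up or down with equal probability. (For $\alpha=1/2$, starting with all spins up is equivalent by a gauge transformation.) Each site has its own Poisson clock of rate one. When it rings, the spin flips if $u_x>d$, flips on a fair coin toss if $u_x=d$, and stays otherwise. Let $E(t)$ be the mean fraction of broken bonds at time $t$, and $E_\infty$ its limit. Let $E_0$ be the large-volume limit of the mean fraction broken in a ground state. Let $p(t)$ be the probability that a given spin has not flipped by time $t$.

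Stauffer and de Oliveira [1] simulated this flip rule in up to six dimensions. They found energies slightly above the accepted ground state values, for example 0.158 against 0.150 on the square lattice, and conjectured that infinite time would not remove the difference. They also saw $p(t)$ level off near one quarter for $2\le d\le6$.

Nanda, Newman and Stein [2] later proved that each spin makes only finitely many energy-lowering flips. Gandolfi, Newman and Stein [3, Theorem 3] proved, for the present model with $d=2$ and $0<\alpha<1$, that a positive fraction of spins flip finitely often and a positive fraction infinitely often. They left $d\ge3$ open. Newman and Stein [4] expected that finitely many flips should imply $p(\infty)>0$, but had no general proof. For the planar $\pm J$ model, $p(\infty)>0$ is supported by simulations [1,5].

For continuous couplings, both $p(\infty)>0$ and $E_\infty>E_0$ are known [4,6]. There a cluster of strong bonds is frozen from the start, whatever its surroundings do. With $\pm J$ couplings no such cluster exists, since every finite set has a site with at least $d$ neighbors outside it. The aim of the present work is to overcome this obstacle and prove two statements.

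**(I)** *For every $d\ge2$ and $0<\alpha<1$ we have $E_\infty>E_0$.*

**(II)** *In every dimension, $p(\infty)>0$ if and only if a given spin has positive probability of flipping only finitely often. In particular, $p(\infty)>0$ for $d=2$ and all $0<\alpha<1$.*

We need three general facts about the relaxation. Say that one ring precedes another if it occurs earlier, at the same or a neighboring site. The expected number of chains of $n$ such rings that end at a given site before time $t$ is at most $[(2d+1)t]^n/n!$. Thus every ring almost surely has finitely many ancestors. The couplings, initial spins, clocks and coins, which we call the data, therefore determine a unique history.

The first fact is the energy balance of ref.2. A flip at $x$ changes the number of broken bonds by $2d-2u_x$, and there are $d$ bonds per site. Translation invariance gives $E'(t)=-(2/d)\langle\max(u_x-d,0)\rangle$. Hence $E(t)$ decreases, and

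$$\int_t^\infty {\rm Prob}\,(u_x(s)>d)\,ds\le \frac d2\,[E(t)-E_\infty].\tag{1}$$

For the second, call a cube of $m^d$ sites improvable if changing some of its spins lowers the total number of broken bonds. If it is improvable at time $t$ with probability at least $q$, then

$$E(t)\ge E_0+\frac{q}{d(m+1)^d}.\tag{2}$$

Indeed, fill the interior of a large box with translates of the cube at period $m+1$, so that no bond joins two of them. Improve all the improvable ones. The result has at least as many broken bonds as a ground state of the box. Averaging and letting the box grow gives (2).

The third fact moves late freezing back to time zero. (Its ingredients are the reordering of commuting updates, familiar from sandpiles [7], and the local modifications common in percolation theory.)

**(3)** *Let $F$ be a finite set of sites, and consider any condition on the couplings and spins in $F$. Suppose that, with positive probability, the condition holds at time $t$ and no spin in $F$ flips afterwards. Then, with positive probability, it holds at time zero and no spin in $F$ ever flips.*

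To prove this, let $D$ be the finite set consisting of the rings in $F$ up to time $t$ and all their ancestors. Let $t_x$ be the time of the last ring of $D$ at $x$, or zero if there is none. Then $D$ contains exactly the rings at $x$ up to time $t_x$. Erase the rings of $D$ and put

$$S'_x(s)=S_x(\max(s,t_x)).$$

A remaining ring at site $y$ and time $s$ has $s>t_x$ for $x=y$ and for every neighbor $x$ of $y$, since otherwise it would belong to $D$. It therefore finds the same spins in $S'$ as in $S$, and has the same effect. Also, $S'$ changes only at remaining rings. So $S'$ is the history produced by the initial state $S'(0)$ and the remaining rings. For $x\in F$ we have $S'_x(s)=S_x(\max(s,t))$. The new data thus belong to the desired event whenever the old data belong to the assumed one.

The new data arise by reversing finitely many initial spins and erasing the first few rings at finitely many sites. There are only countably many such operations, and each fixed one produces a law that has a density with respect to the original law. Indeed, reversing given spins preserves the law, while erasing the first $n$ rings of a clock gives the density $s_1^n/n!$, where $s_1$ is the time of the first remaining ring. If the desired event had probability zero, so would the set of data that some operation carries into it. That set contains the assumed event up to a null set, which proves (3).

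We now construct a local ground state that cannot be disturbed without a chance of lowering the energy. Its main part is a tree of spins, each one broken bond short of being free to flip. Let $e_1,\dots,e_d$ be the unit vectors. We call $x+e_j$ a forward neighbor of $x$ and $x-e_j$ a backward neighbor. All lines below are parallel to an axis. Put

$$r_2=e_1+e_2,\qquad r_j=(j-1)e_1+e_2+2(e_3+\dots+e_j)\quad(3\le j\le d).$$

The tree $T$ consists of a stem and $d$ branches, all made of forward steps.

- The stem runs from $r_2$ to the root $r_d$. From $r_{j-1}$ it takes one step in direction 1 and two steps in direction $j$, arriving at $r_j$.
- Branches 1 and 2 are the single steps from $e_1$ and from $e_2$ to $r_2$.
- Branch $j\ge3$ starts at $e_j$. It takes one step in direction $j$, then $j-1$ steps in direction 1, one step in direction 2, and two steps in each of the directions $3,\dots,j-1$. It ends at $r_j$.

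Let $\Gamma_j$ be the path from $e_j$ to the root. The origin is not in $T$, and for $d=2$ we have simply $T=\{e_1,e_2,e_1+e_2\}$.

We claim that two sites of $T$ not on a common $\Gamma_j$ differ in at least two coordinates, except for the pairs $e_1,\ e_1+2e_j$ with $j\ge3$. This is clear for the pair $e_1,e_2$. In any other pair, one site $x$ lies on a branch $j\ge3$ before $r_j$. The other site $y$ lies on an earlier branch or on the stem before $r_j$, so $y_j=0$ unless $y=r_j-e_j$.

If $x=e_j$, the claim follows in both cases. Otherwise $x_j=2\ne y_j$, and a common line must have direction $j$. The choice $y=r_j-e_j$ would give $x=r_j$, so $y=x-2e_j$. This site either lies on the first axis or has first coordinate $j-1$. The only site of $T$ on the first axis is $e_1$, which gives the stated exception. The only admissible $y$ with first coordinate $j-1$ and $y_j=0$ is $r_j-2e_j$, which again gives $x=r_j$. This proves the claim.

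For $j\ge3$, let $L_j$ be the line through $e_1$ in direction $j$, and $L'_j$ the line through $e_1+e_j$ in direction 2. The tree has three properties.

(a) The line $L_j$ meets $T$ in the two sites $e_1$ and $e_1+2e_j$. Every other line meets $T$, if at all, in a straight piece of one path. Each site of $T$ except the root has exactly one forward neighbor in $T$, its parent. All this follows from the claim, because the paths only step forward.

(b) The line $L'_j$ misses $T$. Indeed, a site of $T$ with $x_j=1$ has first coordinate zero or at least two.

(c) No site outside $T$ has all $d$ backward neighbors in $T$. These neighbors would have equal coordinate sums. Since $\Gamma_1$ and $\Gamma_2$ merge after one step, $T$ has at most $d-1$ sites with any given sum above one. The neighbors would thus be $e_1,\dots,e_d$, which is possible only for $d=2$ and the site $e_1+e_2\in T$.

Let $B$ be the set of bonds from a site of $T$ to a forward neighbor outside $T$, omitting the bond from the root in direction 1. Every site of $T$ has exactly $d-1$ bonds in $B$. By (c), every other site has at most $d-1$, and the origin has none. All ends of these bonds lie in $[0,d+1]^d$.

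Suppose exactly the bonds of $B$ are broken, and we reverse a finite set $A$ of spins with boundary bonds $\partial A$. The number of broken bonds changes by $\Delta(A)=|\partial A|-2|\partial A\cap B|$. We show that

$$\Delta(A)>0\quad\text{for every finite nonempty }A.\tag{4}$$

Split $\Delta(A)$ into the contributions of the individual lines. A line meeting $A$ contains an even number of boundary bonds, at least two. By (a), a line other than the $L_j$ contains at most one bond of $B$, so its contribution is nonnegative. It is zero only if the line misses $A$, or meets it in an interval with one boundary bond in $B$.

The line $L_j$ contains two bonds of $B$. Its contribution is negative only if $A\cap L_j=\{e_1+e_j,e_1+2e_j\}$, and then it equals $-2$. In that case $L'_j$ meets $A$ and contributes at least 2, by (b). Thus $\Delta(A)\ge0$. If $\Delta(A)=0$, every line other than the $L_j$ and $L'_j$ contributes zero.

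Assume $\Delta(A)=0$, and let $x\in A\cap T$ be a site other than the root. On the line through $x$ and its parent, the only possible bond of $B$ lies forward of the parent. The interval of $A$ on this line must end at that bond, so the parent belongs to $A$. By repetition, the root belongs to $A$. But the line through the root in direction 1 has no bond of $B$, and then contributes at least 2. This contradiction shows that $A$ misses $T$.

Consequently every bond of $\partial A\cap B$ has its forward end in $A$. Exactly half of the bonds of $\partial A$ have their forward end in $A$, so $\Delta(A)=0$ forces all of these into $B$. A site of $A$ with smallest coordinate sum then has all its backward neighbors in $T$. This contradicts (c) and proves (4).

Now put $R=d+2+2|B|$ and $\ell=2R+2$, and consider the cubes

$$C=[0,\ell]^d,\qquad W=[-R,\ell+R]^d.$$

Place a copy of $T$ and $B$ at each of the $2^d$ corners of $C$, reflected so as to point inward. Let $B^*$ be the union of the copies of $B$.

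**(5)** *If the couplings in $W$ are $-1$ on $B^*$ and $+1$ elsewhere, then every nonconstant spin configuration in $W$ breaks at least $|B^*|+1$ bonds of $W$.*

Call a bond cut if its two spins differ. The excess of broken bonds over $|B^*|$ is the number of cut bonds minus twice the number of cut bonds in $B^*$. The cubes of radius $R$ around the corners of $C$ are disjoint, and cut bonds not contained in them contribute positively. It suffices to show that each such cube contributes positively unless its spins are all equal.

Suppose the cube around the origin contributes at most zero. It then has at most $2|B|$ cut bonds. So one of the $2|B|+1$ shells $\max_j|x_j|=r$, with $d+1<r\le R$, contains no cut bond. This shell is connected, since $d\ge2$, so its spins are equal, say up. The contribution of the cube is now $\Delta(A)$ for the set $A$ of down spins inside the shell, plus the number of cut bonds outside the shell. By (4), both terms vanish and all spins in the cube are up. This proves (5).

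We say that $W$ is armed if its broken bonds are exactly those of $B^*$. Let $a(t)$ be the probability of this at time $t$. The next estimate shows that an armed cube is rarely disturbed at late times: with a constant $K$ depending only on $d$,

$${\rm Prob}\,(W\text{ is armed at }t,\text{ and no spin in }C\text{ flips after }t)\ge a(t)-K[E(t)-E_\infty].\tag{6}$$

To prove it, cover each face of $C$ with a plate, consisting of the outside neighbors of that face. Let $Q$ consist of $C$ and the plates, without the plate corners. The plate corners are the outside neighbors of the corners of $C$; near the origin they are the sites $-e_i$.

Suppose $W$ is armed at time $t$. Let $\tau\ge t$ be the first time at which some site of $Q$ has at least $d$ broken bonds. No spin in $Q$ flips between $t$ and $\tau$. At time $\tau$ the broken bonds touching $Q$ are therefore those of $B^*$ and those leading to outside spins that are reversed relative to time $t$.

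A site of $C$ other than a corner has all its neighbors in $Q$, and so has at most $d-1$ broken bonds. A plate site in $Q$ has no bond in $B^*$. It has at most $d-1$ neighbors outside $Q$, unless it is adjacent to a plate corner, when it has exactly $d$. Up to reflection, only two things can thus happen at time $\tau$.

In the first case the origin has $d$ broken bonds. We may flip it, and then flip $e_1$ and $e_2$, each of which has acquired a $d$-th broken bond. Their common parent $e_1+e_2$ now has $d+1$ broken bonds.

In the second case a plate site $e_j-e_i$, with $i\ne j$, has $d$ broken bonds. All its neighbors outside $Q$ are then reversed, including $-e_i$. We may flip this plate site, and then all sites of $T$ in order of their distance from $e_j$ along the tree. Each flip is allowed, since the site still has its $d-1$ broken bonds in $B$ and has acquired another from the neighbor flipped before it. At the end, the $d$ bonds from the origin to $e_1,\dots,e_d$ are broken. So is the bond from the origin to $-e_i$, which makes $d+1$.

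In both cases, at most $|T|+1$ allowed flips produce a site of $Q$ with more than $d$ broken bonds. (Turning such a sequence into an estimate follows the method of ref.3.) Consider the event that the required rings and coin tosses occur in order during $(\tau,\tau+1]$, and that no other clock in or next to $Q$ rings during $(\tau,\tau+2]$. By the strong Markov property, its conditional probability is at least a constant $c=c(d)>0$. On this event some site of $Q$ has $u_x>d$ for a full unit of time. Summing (1) over $Q$ gives

$$c\;{\rm Prob}\,(W\text{ armed at }t,\ \tau<\infty)\le \frac d2\,|Q|\,[E(t)-E_\infty].$$

If $\tau=\infty$, no spin in $C$ flips after $t$. This proves (6).

Statement (I) now follows by distinguishing whether or not $a(t)$ tends to zero.

Suppose first that it does. Let $m$ be the number of sites along an edge of $W$. Form a cube $\Lambda$ from $n^d$ disjoint translates of $W$, with $n>2dm^{d-1}$. With some probability $\pi>0$, the couplings in $\Lambda$ are $-1$ on the translates of $B^*$ and $+1$ elsewhere. With probability at least $\pi-n^da(t)$, this holds and none of the translates is armed at time $t$.

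On that event the spins are nonconstant in every translate. By (5), setting all spins of $\Lambda$ up lowers the number of broken bonds inside $\Lambda$ by at least $n^d$. It affects at most $2d(nm)^{d-1}<n^d$ bonds leaving $\Lambda$. Hence $\Lambda$ is improvable with probability at least $\pi/2$ at all large times, and (2) gives $E_\infty>E_0$.

Suppose instead that $a(t)$ does not tend to zero. Then the right side of (6) is positive for some $t$. By (3), with positive probability no spin in $C$ ever flips and the broken bonds of $C$ are exactly $B^*$ from time zero on.

Let $A$ be the cube of $3^d$ sites at the center of $C$. The sites of $A$ and their neighbors lie in the interior of $C$ and touch no bond of $B^*$. Reverse the couplings on all bonds of $\partial A$, except for one fixed bond at each of the $2^d$ corners of $A$. Each site of $A$ then has at most $d-1$ broken bonds, and each neighbor of $A$ has at most one. These spins still cannot flip, and all other spins see unchanged couplings. The old history is therefore also the history for the new couplings.

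Since $0<\alpha<1$, reversing finitely many given couplings takes an event of positive probability to one of positive probability. On the new event, reversing $A$ at any time would reduce the number of its broken boundary bonds from $2d\,3^{d-1}-2^d$ to $2^d$. This is a strict decrease for every $d\ge2$. So $A$ is improvable at all times with a fixed positive probability, and (2) again gives $E_\infty>E_0$. This completes the proof of (I).

The never flipped spins are now quickly dealt with. If a given spin flips finitely often with positive probability, then for some integer $t$ it has positive probability of not flipping after $t$. Applying (3) to this single site gives $p(\infty)>0$. The converse is trivial. For $d=2$ the hypothesis is supplied by the theorem of ref.3 quoted above, and (II) follows. By ergodicity, $p(\infty)$ is almost surely the fraction of spins that never flip.

The proof of (3) leaves the couplings untouched and does not use their distribution. The equivalence in (II) therefore holds for arbitrary nearest neighbor couplings, which establishes the general implication expected in ref.4. For the ferromagnet in any dimension, it says that $p(t)\to0$ exactly when every spin almost surely flips infinitely often.

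We have not proved $p(\infty)>0$ for the spin glass in $d\ge3$. By (II), this observation of ref.1 is equivalent to the existence of finitely flipping spins, left open in ref.3. By (6) and (3), it would suffice to show that the probability $a(t)$ of one finite bond pattern does not tend to zero. Our arguments also give no useful numerical values for $E_\infty-E_0$ or $p(\infty)$. They concern the infinite lattice with random updating, as in refs.2–4; the fixed sweep order of ref.1 is not covered, because (3) needs random clocks.

In summary, flipping free spins does not bring the $\pm J$ spin glass down to its ground state energy in any dimension above one, however long one waits. On the square lattice a positive fraction of the spins never flip at all, and in higher dimensions this happens exactly if some spins eventually come to rest.

[1] D. Stauffer and P.M.C. de Oliveira, *Relaxation to Spin Glass Ground State in One to Six Dimensions*, arXiv preprint (March 1995)

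[2] S. Nanda, C.M. Newman and D.L. Stein, *Dynamics of Ising spin systems at zero temperature*, in *On Dobrushin's Way*, Amer. Math. Soc., Providence 2000

[3] A. Gandolfi, C.M. Newman and D.L. Stein, Commun. Math. Phys. 214, 373 (2000); cond-mat/0010296

[4] C.M. Newman and D.L. Stein, Phys. Rev. Lett. 82, 3944 (1999); cond-mat/9904208

[5] S. Jain and H. Flynn, *Persistence and the Random Bond Ising Model in Two Dimensions*, cond-mat/0512663

[6] C.M. Newman and D.L. Stein, Phys. Rev. E 60, 5244 (1999); cond-mat/9908455

[7] D. Dhar, Phys. Rev. Lett. 64, 1613 (1990)
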